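\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\rhostd}{\varrho_{\mathrm{std}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Sharpness in Local Converse Theorems]{A short proof of sharpness in Local Converse Theorems for classical groups and $G_2$}
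\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S37, 22E50; Secondary 11F70.}
\keywords{Local converse problem, sharpness, Swan exponent}

\begin{abstract}
Adrian and Stevens showed that, in large residual characteristic~$p$, the standard Local Converse Theorems for split symplectic and special orthogonal groups and for~$\G_2$ are sharp, and they found the optimal bound for generic supercuspidal representations of~$\SO_{2N}$. We give a short proof of these results. The explicit calculation of twisted $\gamma$-factors is replaced by a comparison of two Swan exponents. The sharpness statements are obtained for every~$p$, and the improved bound for~$\SO_{2N}$, with $N$ odd, for every odd~$p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $\psi$ be a non-trivial additive character of $F$, and let $\G$ be a split reductive group over $F$. A Local Converse Theorem recovers an irreducible generic representation of $\G(F)$ from its $\gamma$-factors twisted by representations of the groups $\GL_r(F)$. Any such theorem raises the question:
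\begin{itemize}
\item[(Q)] How large must $r$ be allowed to be?
\end{itemize}
For $\GL_n$, the range $r\le\lfloor n/2\rfloor$ suffices \cite{Ch19,JL18}, and it cannot be shortened when $p>n$ \cite{ALST18,A23}. Adrian and Stevens \cite{AS25} answered (Q) for the split classical groups and for $\G_2$, again for $p$ large. Here we reprove their answer by a simpler method, which needs no lower bound on $p$ for any of the examples.

As in \cite{AS25}, we use the local Langlands correspondence $\pi\mapsto\varphi_\pi$ to put
\[
\gamma(s,\pi\rtimes\tau,\varrho,\psi)=\gamma(s,(\varrho\circ\varphi_\pi)\otimes\varphi_\tau,\psi),
\]
where $\varrho$ is an algebraic representation of the dual group. The standard representation is denoted $\rhostd$.

\begin{defn}
Two representations $V,V'$ of the Weil group $W_F$, or of $W_F\times\SL_2(\BC)$, are \emph{$\gamma$-equivalent to level $k$} if
\[
\gamma(s,V\otimes\tau,\psi)=\gamma(s,V'\otimes\tau,\psi)
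\]
for every irreducible representation $\tau$ of $W_F$ of dimension at most $k$. We apply the term to parameters $\varphi$ by taking $V=\rhostd\circ\varphi$, and to representations $\pi$ of $\G(F)$ by taking $V=\rhostd\circ\varphi_\pi$.
\end{defn}

\subsection{The classical groups}
Let $G_N$ be one of the split groups $\Sp_{2N}(F)$, $\SO_{2N+1}(F)$, $\SO_{2N}(F)$, with $N\ge2$ in the last case. Genericity refers to a fixed Whittaker datum. Two representations are \emph{outer conjugate} if they are isomorphic or, for $\SO_{2N}(F)$, become so after conjugation by an element of $\OO_{2N}(F)$.

The standard Local Converse Theorem states that generic representations of $G_N$ which are $\gamma$-equivalent to level $N$ are outer conjugate; see \cite{JS03,Z18,HZ25} and \cite[Theorem~3.2]{AS25}. The next two theorems were proved in \cite[Theorems~1.2,~1.3 and Corollary~3.9]{AS25} for odd $p>N$.

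\begin{thm}\label{thm:A}
For every $p$, the group $G_N$ has two irreducible generic tempered non-cuspidal representations which are $\gamma$-equivalent to level $N-1$ and are not outer conjugate.
\end{thm}

\begin{thm}\label{thm:B}
Let $N\ge2$ and $M=2\lfloor N/2\rfloor$.
\begin{enumerate}
\item For every $p$, the group $G_N$ has two generic supercuspidal representations which are $\gamma$-equivalent to level $M-1$ and are not outer conjugate.
\item If $p$ and $N$ are odd, then any two generic supercuspidal representations of $\SO_{2N}(F)$ which are $\gamma$-equivalent to level $N-1$ are outer conjugate.
\end{enumerate}
\end{thm}

Thus, for odd $p$, the optimal level for generic supercuspidal representations of $\SO_{2N}(F)$ is $N$ when $N$ is even and $N-1$ when $N$ is odd.

\subsection{The exceptional group $\G_2$}
The fundamental representations of $\G_2(\BC)$ are $\rhostd$, of dimension $7$, and the adjoint representation $\Ad$. A parameter is \emph{generic} if its adjoint $L$-function has no pole at $s=1$. The following is \cite[Theorem~1.6]{AS25} when $p>3$.

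\begin{thm}\label{thm:C}
Let $p$ be arbitrary.
\begin{enumerate}
\item Two generic parameters for $\G_2(F)$ which are $\gamma$-equivalent to level $3$ are conjugate.
\item There are non-isomorphic generic supercuspidal representations $\pi,\pi'$ of $\G_2(F)$ with
\[
\gamma(s,\pi\rtimes\tau,\varrho,\psi)=\gamma(s,\pi'\rtimes\tau,\varrho,\psi)
\]
for $\varrho\in\{\rhostd,\Ad\}$ and all supercuspidal $\tau$ of $\GL_1(F)$ and $\GL_2(F)$.
\end{enumerate}
\end{thm}

Part (i) is due to Matringe \cite[Theorem~8.2(b)]{M24}. We recall his short argument only for completeness.

\subsection{The method}
Suppose $\rho$ is an irreducible representation of $W_F$ whose dimension $n$ and Swan exponent $m$ are coprime, and $\tau$ is irreducible of dimension $r<n$. Their slopes cannot be equal, so
\[
\Sw(\rho\otimes\tau)=\max\{rm,\;n\Sw(\tau)\}.
\]
This number controls how $\gamma(s,\rho\otimes\tau,\psi)$ changes under an unramified twist, and it depends on $\rho$ only through $n$ and $m$. So if a parameter has two such summands, twisting them by mutually inverse unramified characters has no effect below level $n$. All our examples arise in this way.

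The shape of the examples comes from \cite{AS25}, whose pairs of parameters also differ by unramified twists of their summands. What changes is the proof. Following \cite{ALST18,A23}, the argument of \cite{AS25} writes $\tau$ in terms of an admissible pair, which requires $p$ to be large. It then decomposes $\rho\otimes\tau$ by Mackey theory, applies Moy's explicit formula for $\epsilon$-factors to each piece, and estimates the resulting values of characteristic polynomials. None of these steps occurs below. For Theorem~\ref{thm:B}(ii), a paragraph of Clifford theory replaces the classification of tame orthogonal representations and the Bushnell--Fr\"ohlich determinant calculations.

The facts about slopes that we use are classical \cite[Chapter~1]{K88}, and conductors of pairs have been used to \emph{separate} representations, for instance in \cite{LS25}. Like \cite{AS25}, we rely on the local Langlands correspondence and, for the upper bounds only, on the Local Converse Theorem for $\GL_n$. No result of \cite{AS25} is used in the proofs. We do not treat the other topics of that paper: self-dual representations of $\GL_{2N}(F)$, acceptability, and Ramakrishnan's conjecture.

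\section{Representations of the Weil group and $\gamma$-factors}

Representations of $W_F$ are smooth, semisimple and finite-dimensional. For a finite extension $E/F$, we identify characters of $W_E$ with characters of $E^\times$, abbreviate $\Ind_{W_E}^{W_F}$ to $\Ind_{E/F}$, and put $U_E^k=1+\mathcal P_E^k$ for integers $k\ge1$. We write $\val$ for the normalized valuation of $F$, $\varpi$ for a uniformizer, and $\eta V$ for the twist of $V$ by a character $\eta$.

Changing $\psi$ multiplies $\gamma(s,V\otimes\tau,\psi)$ by a factor which involves $V$ only through its dimension and determinant. The representations $\varrho\circ\varphi$ in our theorems all have trivial determinant, so we may assume that $\psi$ is trivial on $\mathcal P_F$ and non-trivial on $\mathcal O_F$.

\subsection{Slopes and local factors}
We recall some standard facts; see \cite[Chapter~VI]{S79}, \cite[Chapter~1]{K88} and \cite[\S3]{T79}.

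For $x>0$, let $W_F^x$ be the ramification group in the upper numbering. It is normal in $W_F$ and lies in the inertia group. An irreducible representation $\tau$ has a \emph{slope} $d(\tau)\ge0$: the group $W_F^x$ has no non-zero fixed vector in $\tau$ if $0<x\le d(\tau)$, and acts trivially if $x>d(\tau)$. The \emph{Swan exponent}
\[
\Sw(\tau)=d(\tau)\dim\tau
\]
is an integer, and $\Sw$ is extended additively to all representations. For a character $\chi$ of $E^\times$, it is the least $m\ge0$ such that $\chi$ is trivial on $U_E^{m+1}$.

If $E/F$ is totally ramified of degree $n$, with different $\mathcal P_E^\delta$, then
\begin{equation}\label{eq:ind}
\Sw(\Ind_{E/F}\chi)=\Sw(\chi)+\delta-n+1 .
\end{equation}
For any $E/F$, put $\varkappa_{E/F}=\det\Ind_{E/F}\one$. This is the character of order at most $2$ cut out by the square root of the discriminant of $E/F$. By \cite[\S29.2]{BH06},
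\begin{equation}\label{eq:det}
\det\Ind_{E/F}\chi=\varkappa_{E/F}\cdot\chi|_{F^\times}.
\end{equation}

We have $\gamma(s,V,\psi)=\epsilon(s,V,\psi)L(1-s,V^\vee)/L(s,V)$, and this is multiplicative in direct sums. If inertia has no non-zero fixed vector in $V$, then both $L$-factors equal $1$ and the Artin exponent of $V$ is $\Sw(V)+\dim V$. For such $V$ and our choice of $\psi$, the formula \cite[(3.4.6)]{T79} reads
\begin{equation}\label{eq:twist}
\gamma(s,\eta V,\psi)=\eta(\varpi)^{\Sw(V)}\,\gamma(s,V,\psi)\qquad\text{for $\eta$ unramified.}
\end{equation}

Finally, here is the Local Converse Theorem for $\GL_n$, in the Galois form given in \cite[Theorem~3.3]{M24}.

\begin{thm}[Chai \cite{Ch19}, Jacquet--Liu \cite{JL18}]\label{thm:GL}
Two representations of $W_F$ of dimension $n\ge2$ which are $\gamma$-equivalent to level $\lfloor n/2\rfloor$ are isomorphic.
\end{thm}

\subsection{Carayol representations}
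Borrowing a name from \cite{BH19}, we call an irreducible representation $\rho$ of $W_F$ \emph{Carayol} if $\dim\rho\ge2$ and $\Sw(\rho)$ is prime to $\dim\rho$. Every equality of $\gamma$-factors in our examples comes from the next proposition.

\begin{prop}\label{prop:key}
Let $\rho_1,\rho_2$ be Carayol representations with the same dimension $n$ and the same Swan exponent $m$, and let $\eta$ be an unramified character.
\begin{enumerate}
\item The representations $\rho_1\oplus\rho_2$ and $\eta\rho_1\oplus\eta^{-1}\rho_2$ are $\gamma$-equivalent to level $n-1$.
\item If $\eta\ne\one$ then $\eta\rho_1\not\cong\rho_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\tau$ be irreducible of dimension $r<n$. Its slope lies in $\frac1r\BZ$, so differs from $m/n$. Let $d>0$ be the larger of these two numbers. The group $W_F^d$ acts trivially on one of $\rho_i,\tau$ and has no non-zero fixed vector in the other, so it has none in $\rho_i\otimes\tau$. For $x>d$, the group $W_F^x$ acts trivially on $\rho_i\otimes\tau$. Hence inertia has no non-zero fixed vector in $\rho_i\otimes\tau$, and
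\[
\Sw(\rho_1\otimes\tau)=nrd=\Sw(\rho_2\otimes\tau).
\]
By \eqref{eq:twist}, the two twists multiply the $\gamma$-factor by $\eta(\varpi)^{nrd}$ and $\eta(\varpi)^{-nrd}$, and these cancel.

(ii) Suppose $\eta\rho_1\cong\rho_1$. Taking determinants gives $\eta^n=\one$, and \eqref{eq:twist} gives $\eta^m=\one$. As $m$ and $n$ are coprime, $\eta=\one$.
\end{proof}

\begin{cor}\label{cor:dual}
Let $\rho$ be Carayol of dimension $n$. There is an unramified character $\eta$ of order $3$ such that $\rho\oplus\rho^\vee$ and $\eta\rho\oplus(\eta\rho)^\vee$ are $\gamma$-equivalent to level $n-1$ and are not isomorphic.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:key}(ii), the three twists of $\rho$ by unramified characters of order dividing $3$ are distinct. One of them, $\eta\rho$, is therefore neither $\rho$ nor $\rho^\vee$. Since $\rho^\vee$ has the same slope as $\rho$, Proposition~\ref{prop:key}(i) applies.
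\end{proof}

Carayol representations are easily produced by induction.

\begin{lem}\label{lem:exist}
Let $n\ge2$ and $E=F(\sqrt[n]{\varpi})$. Let $L$ be a field with $F\subseteq L\subsetneq E$, and let $\lambda$ be a character of $L^\times$ of finite order. For every sufficiently large $m\equiv1\pmod n$, the representations
\[
\Ind_{E/F}\chi,\qquad\text{where }\chi|_{L^\times}=\lambda\text{ and }\Sw(\chi)=m,
\]
are Carayol, have finite image and Swan exponent $m+n\val(n)$, and fall into at least three isomorphism classes.
\end{lem}

\begin{proof}
Put $\rho=\Ind_{E/F}\chi$. The different of $E/F$ is generated by $n(\sqrt[n]{\varpi})^{n-1}$, so \eqref{eq:ind} gives $\Sw(\rho)=m+n\val(n)$, which is prime to $n$. Each index $i_k=[E^\times:L^\times U_E^k]$ is finite, so $\chi$ has finite order and $\rho$ has finite image.

Let $d$ be the largest slope of a constituent of $\rho$. Then $d\ge m/n$, so $W_F^d\subseteq W_E$ once $m$ is large. The restriction of $\rho$ to the normal subgroup $W_F^d$ is then a sum of $W_F$-conjugates of one character. These are not all trivial, so none is. Thus every constituent of $\rho$ has slope $d$, and $d=\Sw(\rho)/n$ has denominator exactly $n$. Since Swan exponents are integers, every constituent has dimension divisible by $n$. So $\rho$ is irreducible.

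It remains to count. If $k\equiv1\pmod n$, no element of $L$ has normalized $E$-valuation $k$. Hence $L^\times\cap U_E^k\subseteq U_E^{k+1}$, and so $i_{k+1}\ge2i_k$. In particular $i_k\to\infty$. For all large $k$, exactly $i_k$ characters of $E^\times$ extend $\lambda$ and are trivial on $U_E^k$. The number of our characters $\chi$ is therefore $i_{m+1}-i_m\ge i_m$, which exceeds $2n$ for large $m$. By Frobenius reciprocity, at most $n$ of them induce the same representation.
\end{proof}

\subsection{Self-dual representations and determinants}
The \emph{parity} of an irreducible self-dual representation is its type, orthogonal or symplectic. The construction of self-dual representations in the next proof is the usual one; compare \cite{Mo84}.

\begin{lem}\label{lem:selfdual}
Fix an even $n\ge2$ and a parity, and let $\eta$ be the unramified character of order $2$. There are $n$-dimensional Carayol representations $\rho_1,\rho_2$ of this parity, with equal and arbitrarily large Swan exponents, such that $\rho_1,\rho_2,\eta\rho_1,\eta\rho_2$ are pairwise non-isomorphic and $\det\rho_1=\det\rho_2$. For orthogonal parity, we can instead arrange that $\det\rho_1\ne\det\rho_2$.
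\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:exist} with $L=F((\sqrt[n]{\varpi})^2)$, so that $E/L$ is quadratic. The representation $\theta=\Ind_{E/L}\chi$ is irreducible, because $\rho=\Ind_{L/F}\theta$ is. If $\lambda=\varkappa_{E/L}$, then $\det\theta=\one$ by \eqref{eq:det}, so $\theta$ is symplectic. If $\lambda=\one$, then the Galois conjugate of $\chi$ over $L$ is $\chi^{-1}$, so $\theta$ is self-dual; it is orthogonal because $\det\theta\ne\one$. An invariant form on $\theta$ induces one of the same type on $\rho$.

Lemma~\ref{lem:exist} thus supplies three representations of the chosen parity, with a common Swan exponent and, by \eqref{eq:det}, a common determinant. Let $\rho_1$ be one of them, and let $\rho_2$ be one different from both $\rho_1$ and $\eta\rho_1$. Proposition~\ref{prop:key}(ii) gives the remaining non-isomorphisms.

In the orthogonal case $\det\rho=\varkappa_{E/F}$. The discriminant of $X^n-\varpi$ is $\pm n^n\varpi^{n-1}$, with a sign depending only on $n$. As $n$ is even, replacing $\varpi$ by $u\varpi$, for a non-square unit $u$, changes $\varkappa_{E/F}$. Constructing $\rho_1$ from $\varpi$ and $\rho_2$ from $u\varpi$, with the same $m$, gives $\det\rho_1\ne\det\rho_2$. Twisting by $\eta$ preserves these determinants, so the four representations are again distinct.
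\end{proof}

The last lemma is needed only for Theorem~\ref{thm:B}(ii). Its first assertion is well known (see \cite{P99}), and its second is \cite[Corollary~2.17]{AS25} when $p\nmid N$.

\begin{lem}\label{lem:odd}
Suppose $p$ and $N\ge3$ are odd, and let $\rho$ be an irreducible orthogonal representation of $W_F$. Then $\dim\rho\ne N$, and if $\dim\rho=2N$ then $\det\rho\ne\one$.
\end{lem}

\begin{proof}
The image $\Gamma$ of $\rho$ is finite: inertia has finite image, so some positive power of Frobenius acts by a scalar, and an orthogonal scalar is $\pm1$. The image of wild inertia is a normal subgroup of odd order, and the quotient is metacyclic, hence supersolvable. In a finite supersolvable group, the elements of odd order form a normal subgroup \cite[\S5.4]{R96}. So $\Gamma$ has a normal subgroup $H$ of odd order whose index is a power of $2$.

Suppose $\dim\rho\in\{N,2N\}$. This is not a power of $2$, so $H\ne1$, and by irreducibility $H$ fixes no non-zero vector. A group of odd order has no non-trivial self-dual irreducible representation. The $H$-isotypic components of $\rho$ are therefore totally isotropic and occur in dual pairs. As $\Gamma/H$ permutes them transitively, their number is a power of $2$, is even, and divides $\dim\rho$. Hence $\dim\rho=2N$, there are exactly two components, and some $g\in\Gamma$ exchanges them. In dual bases of the two components,
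\[
g=\begin{pmatrix}0&{}^tA^{-1}\\A&0\end{pmatrix}\quad\text{with }A\in\GL_N(\BC),
\]
and so $\det g=(-1)^N=-1$.
\end{proof}

\section{Classical groups}

Let $N^*$ be the dimension of $\rhostd$, which is $2N+1$ for $\Sp_{2N}(F)$ and $2N$ otherwise. The \emph{dual parity} of $G_N$ is symplectic for $\SO_{2N+1}(F)$ and orthogonal otherwise. We identify a tempered parameter $\varphi$, up to outer conjugacy, with $V=\rhostd\circ\varphi$. This is an $N^*$-dimensional representation of $W_F\times\SL_2(\BC)$ which is bounded on $W_F$, has trivial determinant, and preserves a non-degenerate form of the dual parity. We need two properties of the local Langlands correspondence.

\begin{itemize}
\item[(L1)] The map $\pi\mapsto\rhostd\circ\varphi_\pi$ is a bijection from the outer conjugacy classes of irreducible generic tempered representations of $G_N$ to the isomorphism classes of such $V$. See \cite[Theorem~1.5.1, Proposition~8.3.2]{Ar13} and \cite[Corollary~6.16]{V17}.
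\item[(L2)] Under this bijection, $\pi$ is supercuspidal if and only if $V$ is trivial on $\SL_2(\BC)$ and is a multiplicity-free sum of irreducible representations of the dual parity. This is M\oe glin's criterion \cite[Theorem~3.3]{X17} for the trivial character of the component group, which indexes the generic member of a packet.
\end{itemize}
Together with Theorem~\ref{thm:GL}, these show at once that level $N$ suffices for generic supercuspidal representations.

The representations in Theorems~\ref{thm:A} and~\ref{thm:B} are supercuspidal, or are constituents of a representation induced from a supercuspidal of the Siegel Levi subgroup. Their $\gamma$-factors agree with Shahidi's, by \cite[Proposition~7.2]{CKPSS} and \cite[Appendix~B]{AHKO} in the first case and by multiplicativity in the second. So both theorems also hold for Shahidi's factors.

\subsection{Sharpness results}
We begin with the non-cuspidal examples.

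\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $N\ge2$, take a Carayol representation $\rho$ of dimension $N$ with finite image, from Lemma~\ref{lem:exist}, and take $\eta$ as in Corollary~\ref{cor:dual}. If $N=1$, no $\gamma$-factors have to be compared, and we take $\rho=\one$ and $\eta$ unramified of order $3$. Put
\[
V=\rho\oplus\rho^\vee,\qquad V'=\eta\rho\oplus(\eta\rho)^\vee,
\]
adding a summand $\one$ to each when $G_N=\Sp_{2N}(F)$. These are tempered parameters, factoring through the Siegel Levi subgroup of the dual group. They are non-isomorphic and $\gamma$-equivalent to level $N-1$. Now (L1) gives the required representations, and (L2) shows that they are not supercuspidal.
\end{proof}

For the supercuspidal examples we twist by a quadratic character instead, so that each summand remains self-dual.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
Take $\rho_1,\rho_2,\eta$ from Lemma~\ref{lem:selfdual}, with $n=M$ and the dual parity. We require $\det\rho_1\ne\det\rho_2$ if $G_N=\SO_{2N}(F)$ with $N$ odd, and $\det\rho_1=\det\rho_2$ in all other cases. To fill the remaining $N^*-2M$ dimensions, put
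\[
V_0=\begin{cases}
0&\text{if $N$ is even and $G_N$ is orthogonal},\\
\one&\text{if $N$ is even and }G_N=\Sp_{2N}(F),\\
\one\oplus(\det\rho_1\det\rho_2)&\text{if $N$ is odd and }G_N=\SO_{2N}(F),\\
\omega_1\oplus\omega_2\oplus\omega_1\omega_2&\text{if $N$ is odd and }G_N=\Sp_{2N}(F),\\
\rho_0&\text{if $N$ is odd and }G_N=\SO_{2N+1}(F).
\end{cases}
\]
Here $\omega_1,\omega_2$ are distinct characters of order $2$, and $\rho_0$ is an irreducible symplectic representation of dimension $2$ with $\Sw(\rho_0)>\Sw(\rho_1)$, which exists by Lemma~\ref{lem:selfdual}. Set
\[
V=V_0\oplus\rho_1\oplus\rho_2,\qquad V'=V_0\oplus\eta\rho_1\oplus\eta\rho_2 .
\]
Each is a multiplicity-free sum of irreducible representations of the dual parity, of total dimension $N^*$. Each has trivial determinant, by the choice of $V_0$ and because $\eta^M=\one$. They are not isomorphic, since $\rho_1$ does not occur in $V'$. As $\eta=\eta^{-1}$, Proposition~\ref{prop:key}(i) shows that they are $\gamma$-equivalent to level $M-1$. We conclude by (L1) and (L2).
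\end{proof}

\subsection{The improved bound for $\SO_{2N}$ when $N$ is odd}
As in \cite{JNS15} and \cite[Lemma~3.14]{AS25}, we detect small summands of a parameter through the $L$-factors. One such summand is enough.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Let $V_1,V_2$ be the parameters of the two representations. By (L2), each is a sum of irreducible orthogonal representations of $W_F$, so has finite image. Each has dimension $2N$ and trivial determinant. By Lemma~\ref{lem:odd}, $V_1$ is neither irreducible nor a sum of two irreducible representations of dimension $N$. It therefore has an irreducible summand $\tau$ of dimension less than $N$.

For a representation $U$ with finite image, $L(1-s,U^\vee)$ and $\epsilon(s,U,\psi)$ are finite and non-zero at $s=0$. So $\gamma(s,U,\psi)$ vanishes at $s=0$ exactly when $L(s,U)$ has a pole there, that is, when $U$ contains $\one$. Applying this to $U=V_i\otimes\tau^\vee$ shows that $\tau$ also occurs in $V_2$.

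Write $V_i=\tau\oplus V_i'$. Then $V_1',V_2'$ are $\gamma$-equivalent to level $N-1$ and have the same dimension, which is at most $2N-1$. Theorem~\ref{thm:GL} gives $V_1'\cong V_2'$. Hence $V_1\cong V_2$, and (L1) finishes the proof.
\end{proof}

\section{The exceptional group $\G_2$}

We use the local Langlands correspondence of Gan and Savin \cite{GS23}, and two of its properties, valid for every $p$.
\begin{itemize}
\item[(G1)] A parameter for $\G_2(F)$ is determined up to conjugacy by its composite with $\rhostd$ \cite[Lemma~2.4(iii)]{GS23}.
\item[(G2)] Every parameter $W_F\to\G_2(\BC)$ with finite centralizer is the parameter of a generic supercuspidal representation \cite{HKT23,GS23}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Following \cite{M24}, attach to each of the two parameters $\varphi_i$ the homomorphism
\[
\lambda_i:W_F\to\G_2(\BC),\qquad w\mapsto\varphi_i\bigl(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\bigr).
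\]
It has the same twisted $\gamma$-factors as $\varphi_i$. Theorem~\ref{thm:GL} gives $\rhostd\circ\lambda_1\cong\rhostd\circ\lambda_2$, so $\lambda_1$ and $\lambda_2$ are conjugate by (G1). A generic parameter $\varphi_i$ is determined up to conjugacy by $\lambda_i$, by a result of Dat, Helm, Kurinczuk and Moss (see \cite[Lemma~2.1]{M24}).

(ii) Apply Lemma~\ref{lem:exist} with $n=3$, $L=F$ and $\lambda=\varkappa_{E/F}$. By \eqref{eq:det}, this gives a Carayol representation $\rho:W_F\to\SL_3(\BC)$. Take $\eta$ as in Corollary~\ref{cor:dual}. Since $\eta^3=\one$, the twist $\eta\rho$ also takes values in $\SL_3(\BC)$.

Let $\varphi,\varphi'$ be the composites of $\rho,\eta\rho$ with the inclusion of $\SL_3(\BC)$ in $\G_2(\BC)$ as the long root subgroup. The branching rules for this subgroup give
\[
\rhostd\circ\varphi\cong\rho\oplus\rho^\vee\oplus\one,\qquad
\Ad\circ\varphi\cong\rho\oplus\rho^\vee\oplus\Ad^0(\rho),
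\]
where $\Ad^0(\rho)$ is the action on endomorphisms of trace zero. The same formulas hold for $\varphi'$ with $\eta\rho$ in place of $\rho$, and $\Ad^0(\eta\rho)=\Ad^0(\rho)$. By Corollary~\ref{cor:dual}, the parameters $\varphi,\varphi'$ are not conjugate, while $\varrho\circ\varphi$ and $\varrho\circ\varphi'$ are $\gamma$-equivalent to level $2$ for both $\varrho=\rhostd$ and $\varrho=\Ad$.

Finally, Schur's lemma shows that neither $\Ad\circ\varphi$ nor $\Ad\circ\varphi'$ contains $\one$. Both parameters thus have finite centralizer, and (G2) provides $\pi$ and $\pi'$.
\end{proof}

\end{document}
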